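# An explicit first-order threshold and the loss of the BKT transition in the two-dimensional generalized XY model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized XY model of Romano and Zagrebnov has a first-order transition when its parameter $q$ is large. No value of $q$ has been proved sufficient, and simulations disagree about the threshold $q_c$. We prove that the transition occurs for every $q\ge7000$, with a specific heat peak proportional to the volume. For large $q$ we also prove that it replaces the Berezinskii–Kosterlitz–Thouless transition. Correlations decay exponentially at all temperatures above the energy jump and algebraically at all temperatures below it. The decay exponent at the jump is asymptotic to $2/(\pi\ln q)$ instead of $1/4$. The inverse transition temperature is determined up to an error that vanishes as $q\to\infty$.

## I. INTRODUCTION

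A continuous symmetry cannot be broken by short-range interactions in two dimensions [1]. Planar spins can still have a low-temperature phase with power-law correlations [2,3]. In the Berezinskii–Kosterlitz–Thouless (BKT) scenario, this phase ends when vortices unbind. The correlation length then diverges from above, and the decay exponent at the transition is $1/4$. A narrow interaction well can also produce a jump in the energy, as Domany et al. [4] observed and van Enter and Shlosman [5] proved.

Romano and Zagrebnov [6] introduced the square-lattice Hamiltonian

$$H=-J\sum_{\langle uv\rangle}(\sin\theta_u\sin\theta_v)^q\cos(\phi_u-\phi_v),\tag{1}$$

where $(\theta_u,\phi_u)$ are the spherical angles of a unit spin. They proved that it has a BKT phase at sufficiently low temperature. Simulations by Mól et al. [7] suggested a first-order transition at large $q$.

Van Enter, Romano and Zagrebnov [8] proved such a transition for a square-ditch version of (1) and indicated the extension to (1). They gave no admissible value of $q$. Their argument also does not control spin correlations at the transition, so it does not show that the BKT phase begins there.

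Later simulations conflict. Komura and Okabe [9] examined values up to $q=100$ and concluded that there is a single BKT transition for every $q$. Da Silva, Pereira and Campos-Lopes [10] reported $q_c=3$. They found separate first-order and BKT transitions for $3\le q<6$, and suggested that the latter may disappear for larger $q$. Their analytic estimate of $q_c$ asks only that the ditch half-width be below one. The contour argument needs it to be small, so that estimate is not a proof.

Here we prove an explicit bound on $q_c$ for the model (1) itself, and we prove that the BKT transition disappears for large $q$. The energy jump is obtained from chessboard estimates, in the tradition of Refs. [8,11,12].

The power law at the transition requires a plane rotator with strongly dependent defects. Independent dilution was treated in Refs. [13], but here we have only a Peierls bound on the defects. We therefore combine the Nishimori-line comparison of Garban and Spencer [14] with a multiscale reconstruction of the vortices.

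Section II gives the basic estimate and Sec. III the results. The longer arguments are in the appendices.

## II. CHESSBOARD METHOD

Set $J=1$ and $\beta=1/T$, and let $q\ge7000$ be real. Write

$$r_u=\sin^q\theta_u,\qquad S_u=r_u(\cos\phi_u,\sin\phi_u).$$

The a priori measure is uniform on the sphere, with probability $\mathbb P_0$ and expectation $\mathbb E_0$. We work on the torus $\mathbb Z^2/\langle(L,L),(L,-L)\rangle$, which has $V=2L^2$ sites. Distances use the maximum norm, and $C,c$ denote positive constants.

Let $Z$ be the partition function, $\lambda=Z^{1/V}$, and $p(\beta)=\lim_L\ln\lambda$. The function $p$ is convex, and $-p'$ is the energy per spin. A first-order transition is a point where $p$ is not differentiable.

Given $r=(r_u)$, the angles form a plane rotator with couplings $\beta r_ur_v$. We denote its state by $\langle\cdot\rangle_r$. By Ginibre's inequalities [15], its correlations $\langle\cos(\phi_u-\phi_v)\rangle_r$ are nonnegative and increase with each coupling. The same inequalities show that $\langle S_0\cdot S_x\rangle$ increases with $\beta$.

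We need two single-spin facts:

$$r\ge1-\tfrac q2\cos^2\theta,\qquad w=\sqrt{\ln(1/r)}\ \text{ has density at most }\sqrt{2/q}.\tag{2}$$

The first is Bernoulli's inequality. For the second, $\tau=|\cos\theta|$ is uniform on $[0,1]$ and $w^2=-\frac q2\ln(1-\tau^2)$. The bound $-\ln(1-\tau^2)\le\tau^2/(1-\tau^2)$ gives $dw/d\tau\ge\sqrt{q/2}$. In particular, $\mathbb E_0r^2\le q^{-1/2}$.

**Lemma 1.** *We have*

$$\lambda\ge1,\qquad\lambda\ge\frac{e^{2\beta}}{8.1\,\beta\sqrt q}\quad(\beta\ge1).\tag{3}$$

*Let $s\le t$, and take $k$ distinct edges, each with a prescribed orientation $(u,v)$. The probability that $r_u>s$ and $r_v\le t$ on all of them is at most $\epsilon(s,t)^k$, where*

$$\epsilon(s,t)^4=\lambda^{-2}\,\mathbb P_0(r>s)\,\mathbb E_0[I_0(4\beta r);\,r\le t].\tag{4}$$

*Proof.* Jensen's inequality gives $\lambda\ge1$. Apply it also relative to the product measure with weight $e^{4\beta r\cos\phi}$, whose mean spin we call $m$. This gives

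$$\ln\lambda\ge\ln\mathbb E_0e^{4\beta r\cos\phi}+2\beta m^2-4\beta m\ge\ln\mathbb E_0e^{4\beta r\cos\phi}-2\beta .$$

By (2), $1-r\cos\phi\le(q\cos^2\theta+\phi^2)/2$. Integrating over $q\cos^2\theta+\phi^2\le\pi^2$ yields

$$\mathbb E_0e^{4\beta r\cos\phi}\ge\frac{e^{4\beta}(1-e^{-2\pi^2\beta})}{8\beta\sqrt q},$$

which proves (3).

The diagonals $x_1\pm x_2\in\mathbb Z$ cut the torus into $2V$ cells, each containing one edge. No edge crosses a diagonal, so the measure is reflection positive in these lines. The chessboard estimate [16] bounds our probability by $P_*^{k/2V}$. Here $P_*$ is the probability of the event obtained by reflecting one edge event into every cell.

The reflections preserve the two sublattices. That event therefore requires $r>s$ on one sublattice and $r\le t$ on the other. Integrate first over the second sublattice, where each spin feels a field of length at most $4\beta$. The result is $P_*\le\epsilon(s,t)^{2V}$. ∎

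## III. RESULTS

### A. The critical parameter

**Theorem 1.** *For every $q\ge7000$, the model (1) has a first-order transition. Moreover, there are inverse temperatures $\beta_L$, in a compact subset of $(0,\infty)$, at which the specific heat per spin is at least $c(q)L^2$ for all large $L$.*

Call a site *occupied* ($n_u=1$) if $r_u>1/e$, and *vacant* ($n_u=0$) otherwise. Appendix A shows that

$$\epsilon(1/e,1/e)<0.371\qquad\text{for all }\beta\ge0,\ q\ge7000.\tag{5}$$

Let $c_k$ count the $k$-step self-avoiding walks on $\mathbb Z^2$. It is known that $\lim c_k^{1/k}<2.68$ [17]. Since $0.371\times2.68<1$, the numbers $c_k(0.371)^k$ decay exponentially. This controls only long contours, which will be enough.

*Contours.* Draw the dual edges separating occupied from vacant sites, and orient them with the occupied site on the left. A *contour* is a connected component of this set.

Every dual vertex has equal in-degree and out-degree. Any two vertices of a contour are therefore joined by a directed self-avoiding path. By Lemma 1, a given directed path of length $k$ occurs with probability at most $\epsilon^k$, with $\epsilon=0.371$. In particular, all contours have diameter below $L/10$ with probability $1-o(1)$, uniformly in $\beta$.

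*The phase label.* On that event, each contour $\Gamma$ is the boundary of a unique set $\operatorname{In}\Gamma$ inside its bounding box. The quantity

$$\sigma=n_x+\sum_\Gamma\mathbf 1[x\in\operatorname{In}\Gamma]\pmod2$$

does not change across any edge, so it is independent of $x$. Set $\sigma=0$ off that event.

Let $\sigma_x^m$ be the same expression with the sum restricted to contours of diameter at most $m$. It depends only on the sites within distance $m+2$ of $x$. Counting directed paths gives

$$P(\sigma_x^m\ne\sigma)\le\delta_m+o(1),\qquad\delta_m=C\sum_{k>m}k^2c_k\epsilon^k\xrightarrow[m\to\infty]{}0.\tag{6}$$

A nearest-neighbor path on which $n$ is constant crosses no contour. Hence

$$\sigma^m_x=n_x\ \text{ along any such path of diameter greater than }m.\tag{7}$$

The next lemma, proved in Appendix B, transfers fluctuations of $\sigma$ to the energy.

**Lemma 2.** *For $\eta>0$ and a compact interval $I\subset(0,\infty)$, there is $C=C(q,\eta,I)$ such that, for $\beta\in I$ and large $L$,*

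$$\operatorname{Var}\sigma\le\eta+C\operatorname{Var}(H/V).$$

*Proof of Theorem 1.* Fix $m$ with $\delta_m<0.1$.

At $\beta=0$, sites are occupied independently with probability below $0.017$, by (2). If $\sigma_0^m=1$, then (7) shows that the origin is occupied or is surrounded by an occupied circuit, with diagonal steps allowed. This has probability at most

$$0.017+\sum_{k\ge4}k(8\times0.017)^k<0.02 .$$

Probabilities of local events are continuous at $\beta=0$, uniformly in $L$. Thus $P(\sigma=1)<1/2$ at some fixed $\beta_->0$.

By convexity and (3), $-\langle H\rangle/V\ge\beta^{-1}\ln\lambda\to2$ as $\beta\to\infty$, uniformly in $L$. Hence $\langle r_0\rangle\to1$, and any fixed box is fully occupied with probability tending to one. Thus $P(\sigma=1)>1/2$ at some fixed $\beta_+$.

For large $L$, choose $\beta_L\in[\beta_-,\beta_+]$ with $P(\sigma=1)=1/2$. Lemma 2 gives $\operatorname{Var}(H/V)\ge c(q)$ at $\beta_L$. This is the claimed bound on the specific heat $\beta^2\operatorname{Var}(H)/V$.

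Take a subsequence with $\beta_L\to\beta_*$. Along it,

$$V^{-1}\ln\langle e^{-hH}\rangle\to p(\beta_*+h)-p(\beta_*).$$

If $p$ were differentiable at $\beta_*$, the exponential Chebyshev inequality would force $\operatorname{Var}(H/V)\to0$. So $p$ is not differentiable there. ∎

### B. Gibbs measures and the BKT phase

Let $G(x)$ be any subsequential limit of $\langle S_0\cdot S_x\rangle$ as $L\to\infty$. Let $\mathcal G=0.9159\ldots$ be Catalan's constant.

**Theorem 2.** *Fix $\delta>0$. For all sufficiently large $q$, there is $\beta_t=\beta_t(q)$ with the following properties.*

*(a) As $q\to\infty$, the energy per spin jumps at $\beta_t$ from $o(1)$ to $-2+o(1)$, and*

$$\beta_t=\tfrac14\ln q+\tfrac12\ln\ln q+\mathcal G/\pi+o(1).\tag{8}$$

*(b) For all $\beta<\beta_t$, $G(x)\le Ce^{-|x|}$.*

*(c) For all $\beta>\beta_t$ and $x\neq0$,*

$$\tfrac15|x|^{-(1+\delta)/(2\pi\beta)}\le G(x)\le C|x|^{-(1-\delta)/(2\pi\beta)}.$$

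*The constants do not depend on $\beta$. At $\beta_t$ there are two translation-invariant Gibbs measures, one satisfying the bound in (b) and the other the bounds in (c).*

The lower bound in (c) rests on the following statement, proved in Appendix D.

**Proposition 3.** *Let $K$ be large. Let $B$ be a random set of edges of $\mathbb Z^2$ with $P(A\subset B)\le K^{-1001|A|}$ for every finite $A$. For each $x\ne0$ there is a box $\Lambda=\Lambda(x,K)$ such that, with probability at least $3/4$, the plane rotator in $\Lambda$ with free boundary and couplings $K\mathbf 1[e\notin B]$ satisfies*

$$\langle\cos(\phi_x-\phi_0)\rangle\ge\tfrac12|x|^{-(1+CK^{-1/2})/(2\pi K)}.$$

*Proof of Theorem 2.* For $\beta\ge\beta_0=\frac15\ln q$, put

$$t=1-\beta^{-1/2},\qquad K=\beta t^2,\qquad\epsilon=e^{-\sqrt\beta/2}.$$

Call a site *low* if $r\le1/q$ and *high* if $r>t$. Call an edge *bad* unless its ends are both low or both high. A bad edge has an orientation with $r_u>1/q$ and $r_v\le t$.

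For $r\le t$ we have $I_0(4\beta r)\le1+2r^2e^{4\beta t}$. Equations (2)–(4) then give

$$\epsilon(1/q,t)^4\le\sqrt{10\beta}\,\bigl(8.1\,\beta e^{-2\beta}+132\,\beta^2e^{-4\sqrt\beta}\bigr)\le(\epsilon/2)^4$$

for large $q$. The set $B$ of bad edges therefore satisfies

$$P(A\subset B)\le\epsilon^{|A|}.\tag{9}$$

Contours cross only bad edges, so (6) holds with the present $\epsilon$. Taking $m=0$, we see that, except with probability $C\epsilon+o(1)$, both ends of a given edge are high if $\sigma=1$ and low if $\sigma=0$.

*The jump.* Suppose $p$ is differentiable at $\beta\ge\beta_0$. Then $\operatorname{Var}(H/V)\to0$, and Lemma 2 gives $\operatorname{Var}\sigma\to0$. For neighbors $u,v$, we have $p'(\beta)=2\lim\langle S_u\cdot S_v\rangle$. On a high edge, Ginibre's inequality gives $\langle\cos(\phi_u-\phi_v)\rangle_r\ge I_1(K)/I_0(K)$. Hence one of two alternatives holds:

$$\begin{aligned}P(\sigma=1)\to0&\quad\text{and}\quad p'(\beta)\le C\epsilon+2q^{-2},\\ P(\sigma=1)\to1&\quad\text{and}\quad p'(\beta)\ge2-C\beta^{-1/2}.\end{aligned}\tag{10}$$

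The value of $p'(\beta)$ selects the alternative, so no subsequence is needed.

Define $\beta_t=\sup\{\beta:p'(\beta)<1\}$. The inequality $S_u\cdot S_v\le(r_u^2+r_v^2)/2$ gives

$$0\le p(\beta)\le\ln\mathbb E_0e^{2\beta r^2}\le e^{2\beta}q^{-1/2}.$$

By convexity, this and (3) imply $\beta_0+1\le\beta_t\le\ln q$. The first alternative in (10) holds below $\beta_t$ and the second above it. This proves the energy jump. Equation (8) is derived in Appendix C.

By monotonicity in $\beta$, it suffices to prove (b) and (c) at differentiability points $\beta\ge\beta_0$.

*Exponential decay.* Let $\beta<\beta_t$. Given $r$, open each edge independently with probability $1-e^{-2\beta r_ur_v}$. Then $\langle\cos(\phi_0-\phi_x)\rangle_r$ is at most the probability that $0$ and $x$ are connected. To see this, split each Boltzmann factor into its minimum and a remainder. Clusters of remainder edges can be rotated independently, and these edges are stochastically dominated by the open ones.

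Mark an edge if it is bad, or if it is open with both ends low. Since $2\beta/q^2\le\epsilon$, the marked set satisfies (9) with $2\epsilon$ in place of $\epsilon$. Call a site *clean* if it touches no marked edge.

Let $|x|\ge8$ and consider the annulus $|x|/2\le|v|<|x|$. By planar duality, it contains either a crossing of unclean sites, with diagonal steps allowed, or a surrounding nearest-neighbor circuit of clean sites. There are three cases.

- An unclean crossing has probability at most $C|x|(C\epsilon)^{|x|/4-1}$, because each marked edge accounts for at most two sites.
- A clean low circuit has only closed incident edges, so it separates $0$ from $x$.
- A clean high circuit forces $\sigma_v^{|x|-1}=1$ where it meets the positive horizontal axis, by (7). By (6) and (10), this has probability at most $|x|\delta_{|x|-1}+o(1)$.

For large $q$, these bounds sum to at most $Ce^{-|x|}$.

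*Algebraic decay.* Let $\beta>\beta_t$. Keep only the high edges of the box $\Lambda$ of Proposition 3, and lower their couplings to $K$. This can only decrease correlations.

If the origin is high, its component in $\Lambda\setminus B$ is entirely high. The resulting correlation is then exactly the one in Proposition 3, and $x$ is high whenever it is nonzero. The proposition applies by (9), since $\epsilon\le K^{-1001}$ for large $q$. The origin is high with probability $1-C\epsilon-o(1)$, so

$$G(x)\ge\tfrac12t^2(\tfrac34-C\epsilon)\,|x|^{-(1+CK^{-1/2})/(2\pi K)}.$$

This is the lower bound in (c).

For the upper bound, raise all couplings to $\beta$. McBryan and Spencer [18] proved that the plane rotator correlation is at most $C|x|^{-(1-\delta)/(2\pi\beta)}$ for large $\beta$.

Finally, take weak limits of infinite-volume torus states as $\beta\uparrow\beta_t$ and as $\beta\downarrow\beta_t$. They are translation-invariant Gibbs measures at $\beta_t$, and they inherit the respective bounds. ∎

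## IV. CONCLUSION

Theorem 1 gives $q_c\le7000$, where $q_c$ is the threshold beyond which a first-order transition always occurs. It also establishes the $L^2$ growth of the specific heat peak that Ref. [10] uses as a numerical criterion.

Theorem 2 proves, for large $q$, the disappearance of the BKT transition suggested in Ref. [10]. The correlation length stays bounded up to $\beta_t$, where the system enters the algebraic phase with exponent $(2+o(1))/(\pi\ln q)$. This rules out both a BKT transition for all $q$ and a separate BKT transition below the jump.

We have not determined $q_c$. In particular, our results neither confirm nor refute the value $q_c=3$. The threshold in Theorem 2 is not explicit, and we have not excluded further small energy jumps inside either phase.

## APPENDIX A: THE CONTOUR WEIGHT

By (2), $\mathbb P_0(r>1/e)\le\sqrt{2/q}$, and for $k\ge1$,

$$\mathbb E_0[r^{2k};r\le1/e]\le\sqrt{2/q}\int_1^\infty e^{-2kw^2}dw\le\sqrt{2/q}\,\frac{e^{-2k}}{4k}.$$

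Expand $I_0$ in (4) and use $\lambda\ge1$. With $y=(2\beta/e)^2$,

$$\epsilon(1/e,1/e)^4\le\sqrt{\frac2q}+\frac{\Sigma(\beta)}{q\lambda^2},\qquad\Sigma=\sum_{k\ge1}a_k,\qquad a_k=\frac{y^k}{2k\,(k!)^2}.$$

At $\beta=4$ we have $y<8.662$. The first six terms are below $4.34$, $4.70$, $3.01$, $1.23$, $0.34$ and $0.07$, and the rest sum to less than $0.02$. Thus $\Sigma(4)<14$. For $\beta\le4$ it follows that $\Sigma/(q\lambda^2)<14/7000=0.002$.

For $\beta\ge4$, Eq. (3) gives

$$\Sigma/(q\lambda^2)\le8.1^2\beta^2e^{-4\beta}\,\Sigma(\beta).$$

At $\beta=4$ the right side is below $1.19\times10^{-4}\times14<0.002$. It also decreases for $\beta\ge4$. Indeed, $k^2a_k\le ya_{k-1}$ for $k\ge2$, so $\sum k^2a_k\le(1+y)\Sigma$. By Cauchy–Schwarz, $\Sigma'/\Sigma\le2\sqrt{1+y}/\beta<2$.

Therefore $\epsilon(1/e,1/e)^4<0.01691+0.002<0.371^4$, which is (5).

## APPENDIX B: ENERGY FLUCTUATIONS

We prove Lemma 2 by a covariance comparison of the kind used by Newman [19].

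The law of $r$ has density proportional to the plane rotator partition function $Z(r)$. Ginibre's inequalities give $\partial_u\partial_v\ln Z(r)\ge0$ for $u\ne v$. Increasing functions of $r$ are therefore positively correlated, by the FKG inequality [19].

Let $U(r)=\langle-\beta H\rangle_r$. Discarding nonnegative covariances, we get

$$\partial_uU\ge\sum_{v\sim u}\beta r_v\langle\cos(\phi_u-\phi_v)\rangle_r\ge\sum_{v\sim u}\beta r_v\frac{I_1(\beta r_ur_v)}{I_0(\beta r_ur_v)}.\tag{B1}$$

Choose $m$ large and $a>0$ small. Approximate $\sigma_x^m$ by a smooth function $F_x\in[0,1]$ of the $r_v$ in the box of radius $m+2$ about $x$, using translates of a single function. We require two properties:

- $F_x=0$ if some $r_v<a$ in the box.
- $F_x=\sigma_x^m$ unless some $r_v$ in the box lies in $[0,2a]\cup[1/e-a,1/e+a]$.

Each $r_v$ has density at most $e^{8\beta}$ relative to its atomless a priori law. By (6), we can therefore arrange $\langle(F_x-\sigma)^2\rangle\le\eta/2$ for $\beta\in I$ and large $L$.

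Put $F=\sum_xF_x$. Its derivative $\partial_uF$ is bounded, and it vanishes unless $r_u\ge a$ and $r_v\ge a$ for some neighbor $v$. By (B1), both $CU+F$ and $CU-F$ are increasing for a suitable $C$. Their covariance is nonnegative, so

$$\operatorname{Var}F\le C^2\operatorname{Var}U\le C^2\beta^2\operatorname{Var}H.$$

Finally, $\operatorname{Var}\sigma\le2\langle(\sigma-F/V)^2\rangle+2\operatorname{Var}(F/V)$, and the first term is at most $\eta$. ∎

## APPENDIX C: THE TRANSITION TEMPERATURE

Here $o(1)$ refers to $q\to\infty$, uniformly for $\beta_0\le\beta\le1+\ln q$. The spin-wave approximation to the plane rotator free energy is asymptotically exact [20]:

$$p_{\rm PR}(\beta)=2\beta-\tfrac12\ln(2\pi\beta)-2\mathcal G/\pi+o(1).$$

The constant comes from $(2\pi)^{-2}\int\ln(4-2\cos k_1-2\cos k_2)\,d^2k=4\mathcal G/\pi$.

For a lower bound, use $S_u\cdot S_v\ge r_u+r_v-2+\cos(\phi_u-\phi_v)$. With (2), this gives

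$$p\ge p_{\rm PR}(\beta)+\ln\mathbb E_0e^{-4\beta(1-r)}\ge p_{\rm PR}(\beta)+\tfrac12\ln\frac{\pi}{8\beta q}-o(1).$$

For an upper bound, take a differentiability point $\beta>\beta_t$. With probability at least $1/2$, the set $W$ of sites that are not high has size at most $C\epsilon V$. On every edge,

$$S_u\cdot S_v\le\tfrac12(r_u^2+r_v^2)-t^2[1-\cos(\phi_u-\phi_v)]+2\cdot\mathbf 1[\{u,v\}\cap W\ne\emptyset].$$

For fixed $W$, the radial and angular integrals now factorize. A site of $W$ contributes at most $e^{2\beta}$ to the radial integral. A high site has $1-r^2\ge2t^2w^2$, so by (2) it contributes at most $e^{2\beta}t^{-1}\sqrt{\pi/(8\beta q)}$.

Summing over $W$ and accounting for its sites changes $\ln\lambda$ by $O(\epsilon(\beta+\ln q))=o(1)$. Thus

$$p\le p_{\rm PR}(K)-2K+2\beta+\tfrac12\ln\frac{\pi}{8\beta q}+o(1).$$

The two bounds agree up to $o(1)$. Letting $\beta\downarrow\beta_t$ gives

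$$p(\beta_t)=2\beta_t-\ln(4\beta_t\sqrt q)-2\mathcal G/\pi+o(1).$$

On the other hand, $0\le p(\beta_t)\le\beta_tp'(\beta_t-)=o(1)$ by (10). It follows that $4\beta_t\sim\ln q$, and substitution gives (8).

## APPENDIX D: THE POWER-LAW LOWER BOUND

We prove Proposition 3. The reduction to an estimation problem follows Ref. [14], and multiscale estimation of spins appears in Ref. [21]. Removing neutral clusters scale by scale is an idea of Refs. [3,22]. Smoothed charge measurements on successive scales are also used in Ref. [23]. Throughout, constants do not depend on $K$.

### 1. Reduction to an estimation problem

Orient the edges. Let $d$ denote the lattice gradient or curl, $d^*$ its adjoint, and $(\cdot,\cdot)$ the usual inner product. Put $J_e=K\mathbf 1[e\notin B]$.

Given $B$, take independent uniform angles $\vartheta_u$. Take independent noises $\xi_e\in(-\pi,\pi)$ with densities proportional to $e^{J_e\cos\xi_e}$. Set $\omega=d\vartheta+\xi$ modulo $2\pi$.

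By Bayes' formula, the law of $\vartheta$ given $\omega$ in $\Lambda$ has weight $\exp\sum_eJ_e\cos((d\vartheta)_e-\omega_e)$. The inequality of Messager, Miracle-Solé and Pfister [24] states that arbitrary phase shifts $\omega_e$ cannot increase the modulus of the two-point function above its unshifted value. Hence every function $\mathcal T(\omega)$ of modulus one satisfies

$$\langle\cos(\phi_x-\phi_0)\rangle\ge\bigl|E[\mathcal Te^{-i(\vartheta_x-\vartheta_0)}\mid B]\bigr|.\tag{D1}$$

Let $\gamma$ be a shortest path from $0$ to $x$, and let $D=1+\operatorname{dist}(\cdot,\{0,x\})$. There is a plaquette function $\psi$, supported within distance $7|x|$ of the origin, such that the unit flow $f=\mathbf 1_\gamma+d^*\psi$ obeys

$$|f_e|\le C/D(e),\qquad\|f\|^2\le\pi^{-1}\ln|x|+C.\tag{D2}$$

To obtain it, take the electrical current from $0$ to $x$, for which these are standard potential-kernel estimates [25]. Its stream function has gradient $O(1/|x|)$ between radii $3|x|$ and $6|x|$. Subtract a constant and cut it off linearly there.

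We will construct a plaquette function $\hat F$, computable from $d\omega=d\xi$ modulo $2\pi$, with

$$\hat F=d\hat\xi+2\pi\hat k,\qquad\hat\xi\equiv\xi\pmod{2\pi},\qquad\hat k\text{ integer}.$$

Choose $\mathcal T=\exp i[(\mathbf 1_\gamma,\omega)+(\psi,\hat F)]$, and let $\Lambda$ contain every edge it uses. Then the right side of (D1) equals $|E[e^{iX}\mid B]|$, where

$$X=(f,\hat\xi)+2\pi(\psi,\hat k).\tag{D3}$$

### 2. Averaging over dependent defects

Let $Y\ge0$ depend on finitely many edges. Consider multilinear polynomials in the variables $\mathbf 1_B(e)$, with nonnegative coefficients, that bound $E[Y\mid B]$ for every $B$. Define $E^*Y$ as the infimum of their values when all variables are set to $K^{-1001}$.

The hypothesis on $B$ gives $EY\le E^*Y$. The functional $E^*$ is monotone and sublinear. Moreover,

$$E^*(Y_1Y_2)\le E^*Y_1\,E^*Y_2\quad\text{if }Y_1,Y_2\text{ depend on disjoint edge sets}.\tag{D4}$$

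Indeed, $Y_1$ and $Y_2$ are independent given $B$, and in each polynomial we may set the irrelevant variables to zero. We write $P^*$ for $E^*$ of an indicator.

### 3. Reconstruction of the vortices

Let $\ell_0=K$ and $\ell_{n+1}=\ell_n^{3/2}$. We construct fields

$$F^n=d\xi^n+2\pi k^n,\qquad\xi^n=\xi+2\pi\sum_{m=1}^n\zeta^m,$$

with $k^n$ and $\zeta^n$ integer valued and $F^n$ computable from $d\xi$ modulo $2\pi$. They will have three properties.

- (i) They are odd under $\xi\to-\xi$, and their values depend only on the noise within distance $\ell_n$.
- (ii) $|F^n|$, $|k^n|$ and $|\zeta^n|$ are at most $\ell_n^{15}$.
- (iii) $P^*(k^n_y\ne0)\le\ell_n^{-1000}$ and $P^*(\zeta_e^n\ne0)\le\ell_n^{-500}$.

Let $F^0$ be the representative of $d\xi$ in $(-\pi,\pi)$. A plaquette has $k^0\neq0$ only if one of its edges has $|\xi_e|\ge\pi/4$. Given $B$, this has probability at most $Ce^{-cK}+\mathbf 1_B(e)$ for each edge. The properties therefore hold for $n=0$.

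Suppose they hold up to level $n$, and define

$$g_e^n=\mathbf 1_B(e)+\sum_{m=1}^n\ell_m^{33}P(\zeta_e^m\ne0\mid B).$$

Then $g_e^n\le\ell_n^{34}$ and $E^*g_e^n\le K^{-400}$.

Given $B$, each $\zeta^m$ has mean zero and is uncorrelated beyond distance $2\ell_m$. Apply Cauchy–Schwarz over $m$ with weights $2^m\le\ell_m$. For any finitely supported edge function $h$, this gives

$$E[(h,\xi^n-\xi)^2\mid B]\le C\sum_eh_e^2g_e^n.\tag{D5}$$

Laplace's method gives

$$E[\xi_e^2\mid B]\le K^{-1}+CK^{-2}+\pi^2\mathbf 1_B(e).\tag{D6}$$

Consequently $E^*(h,\xi^n)^2\le C\|h\|^2/K$.

*Measuring a charge.* Let $M$ be maximal with $R=2\cdot8^M\ell_n\le\ell_{n+1}/100$. Then $M\ge c\ln\ell_n$.

For a plaquette $z$ and $1\le i\le M$, let $\chi_i$ equal one within distance $8^i\ell_n$ of $z$ and zero beyond twice that distance. In the intervening annulus, which we call its *ramp*, let it be linear in the distance. Thus $\|d^*\chi_i\|^2\le C$.

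The $i$th *vote* at $z$ is the nearest integer, with ties rounded toward zero, to

$$\frac{(\chi_i,F^n)}{2\pi}=(\chi_i,k^n)+\frac{(d^*\chi_i,\xi^n)}{2\pi}.$$

Call the vote *noisy* if $|(d^*\chi_i,\xi^n)|\ge\pi$. By Chebyshev's inequality, this event has $P^*\le C/K$. For different $i$, these events depend on disjoint edge sets.

Call $z$ noisy if at least $M/4$ of its votes are noisy. By (D4), for large $K$,

$$P^*(z\text{ noisy})\le2^M(C/K)^{M/4}\le\ell_n^{-2000}.$$

Let $Q(z)$ be the integer receiving more than half the votes, or zero if there is none.

*Correcting the field.* Set $b_z=Q(z)$ if $Q$ vanishes at all lexicographically earlier plaquettes within distance $4R$ of $z$. Otherwise set $b_z=0$. Define

$$F^{n+1}=F^n-2\pi b,\qquad\tilde k=k^n-b.$$

Split the support of $\tilde k$ into components by linking plaquettes at distance at most $4R$. Delete every component of total charge zero and diameter at most $4R$, and call the remainder $k^{n+1}$.

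In each deleted component, join every plaquette to the first one by a fixed L-shaped dual path, weighted by its charge. This defines an integer edge function $\zeta^{n+1}$ with $d\zeta^{n+1}=\tilde k-k^{n+1}$.

All these rules are odd and have range below $100R$, which proves (i). The new fields are bounded by $CR^4\ell_n^{15}\le\ell_{n+1}^{15}$, which proves (ii).

*Claim.* Suppose that, within distance $20R$ of $y$, no plaquette is noisy and the support $\mathcal C$ of $k^n$ has diameter at most $3\ell_n$. Then $k_y^{n+1}=0$.

To prove this, let $\kappa$ be the total charge of $\mathcal C$, and let $|z-y|\le19R$. The set $\mathcal C$ meets at most one ramp about $z$. Every other vote that is not noisy equals $0$ or $\kappa$. Hence $Q(z)\in\{0,\kappa\}$. Moreover, $Q(z)=0$ if $z$ is farther than $R$ from $\mathcal C$, and $Q(z)=\kappa$ for $z\in\mathcal C$.

We may assume $\tilde k_y\ne0$, so that $\mathcal C$ lies within $2R$ of $y$. If $\kappa=0$, no correction is made within $19R$ of $y$. If $\kappa\ne0$, the plaquettes there with $Q\ne0$ form a nonempty set of diameter at most $3R$. Exactly one of them receives the correction $\kappa$.

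In both cases, $\tilde k$ restricted to that ball is neutral and supported within $3R$ of $y$, on a set of diameter at most $4R$. This set is a single component and is deleted. The claim follows.

Thus $k_y^{n+1}\ne0$ requires a nearby noisy plaquette, or two nearby charges of $k^n$ more than $3\ell_n$ apart. By (D4),

$$P^*(k_y^{n+1}\ne0)\le CR^4\ell_n^{-2000}\le\ell_{n+1}^{-1000}.$$

Likewise, $\zeta_e^{n+1}\ne0$ requires a noisy plaquette or a charge of $k^n$ within distance $6R$. Hence

$$P^*(\zeta_e^{n+1}\ne0)\le CR^2\ell_n^{-1000}\le\ell_{n+1}^{-500}.$$

This proves (iii) and completes the induction.

### 4. Choice of level

For an edge or plaquette $y$, let $n(y)$ be the largest $n\ge1$ with $\ell_n^{40}\le D(y)$, or zero if there is none. Then $D(y)<\ell_{n(y)}^{60}$. Set

$$\hat F_y=F_y^{n(y)},\qquad\hat\xi_e=\xi_e^{n(e)},\qquad g_e=g_e^{n(e)},\qquad\hat k=(\hat F-d\hat\xi)/2\pi.$$

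The levels of a plaquette and its edges differ by at most one. So $\hat k_y=0$ unless $k_y^{n(y)}\ne0$, or one of $\zeta^{n(y)},\zeta^{n(y)+1}$ is nonzero on its boundary. By (iii),

$$P^*(\hat k_y\ne0)\le K^{-3}D(y)^{-4}.$$

Let $A_j=\{10^j\le D<10^{j+1}\}$ for $j\ge0$. We show that, with probability at least $3/4$ over $B$,

$$\sum_yP(\hat k_y\ne0\mid B)\le K^{-2}\quad\text{and}\quad100^{-j}\sum_{e\in A_j}g_e\le K^{-2}\ \text{ for all }j.\tag{D7}$$

By Markov's inequality, the first condition fails with probability at most $C/K$. The second fails with probability at most $CK^{-398}$ for each $j$ with $10^j\le K^{100}$.

For larger $j$, let $\ell=\max_{e\in A_j}\ell_{n(e)}$, so that $\ell^{40}\le10^{j+1}$. Divide the edges of $A_j$ into at most $C\ell^2$ classes. Each class can be chosen to have at most $C100^j/\ell^2$ edges, with disjoint dependence sets. Since $e^{g_e/\ell^{34}}\le1+2g_e/\ell^{34}$, Eq. (D4) gives

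$$E\exp\Bigl(\ell^{-34}\sum_{e\in\text{class}}g_e\Bigr)\le\exp(CK^{-400}100^j\ell^{-36}).$$

If (D7) fails at $j$, some class has sum above $c100^j/(K^2\ell^2)$. This has probability at most $C\ell^2\exp(-c10^j/K^2)$. The sum of all these failure probabilities tends to zero as $K\to\infty$.

### 5. Product over scales

Fix $B$ satisfying (D7). All expectations below are conditional on it.

Split (D3) as $X=\sum_{j=0}^NX_j$ according to the shells $A_j$, where $N\le C(1+\ln|x|)$. By (i), shells whose indices differ by at least two depend on disjoint sets of noises. Put

$$Y_j=e^{iX_j}-1,\qquad Y_j^0=\exp\Bigl(i\sum_{e\in A_j}f_e\xi_e\Bigr)-1,\qquad v_j=\sum_{e\in A_j}f_e^2\le C.$$

The $Y_j^0$ are independent. Equations (D2) and (D5)–(D7) give

$$E|Y_j-Y_j^0|^2\le CK^{-2},\qquad E|Y_j^0|^2\le v_j/K+CK^{-2}.$$

The variables $X_j$ are symmetric, so $EY_j=-\frac12E|Y_j|^2$, and likewise for $Y_j^0$. Consequently

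$$0\le-EY_j\le\frac{v_j}{2K}+CK^{-3/2},\qquad|E[Y_{j-1}Y_j]|\le CK^{-3/2}.$$

Cauchy–Schwarz between even and odd indices also gives $|E[Y_{j-i+1}\cdots Y_j]|\le(C/K)^{i/2}$ for $i\ge2$.

Let $\Pi_j=E\prod_{i\le j}(1+Y_i)$, with $\Pi_{-1}=\Pi_{-2}=1$. We use the standard expansion for one-dependent sequences [26], obtained by expanding the product from its last factor:

$$\Pi_j=\Pi_{j-1}+\sum_{i=1}^{j+1}\Pi_{j-i-1}\,E[Y_{j-i+1}\cdots Y_j].$$

If all earlier ratios $\Pi_i/\Pi_{i-1}$ have modulus at least $1/2$, the preceding bounds give $|\Pi_j/\Pi_{j-1}-1|\le C/K$. By induction this holds for every $j$. Inserting it into the expansion once more yields

$$|\Pi_j/\Pi_{j-1}|\ge1-\frac{v_j}{2K}-CK^{-3/2}.$$

Multiplying over $j$ and using (D2), we obtain

$$|Ee^{iX}|\ge\exp\Bigl(-\frac{\|f\|^2}{2K}-C(N+1)K^{-3/2}\Bigr)\ge\tfrac12|x|^{-(1+CK^{-1/2})/(2\pi K)}.$$

Together with (D1), this proves Proposition 3. ∎
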